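\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}

\newtheorem*{propo}{\textsc{Proposition}}
\newtheorem*{propo1}{\textsc{Proposition 1}}
\newtheorem*{propo2}{\textsc{Proposition 2}}
\newtheorem*{lem}{\textsc{Lemma}}

\newcommand{\fact}[2]{\begin{enumerate}[leftmargin=20pt]\item[(#1)]#2\end{enumerate}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}

\title[Rationality of conjugacy classes]
{Conjugacy classes of a connected reductive group:\\ rationality by way of the completed Dynkin diagram}
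\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group and $s$ a semisimple element of $G$. We prove that $G/Z_G(s)^\circ$ is a rational variety. It follows that every conjugacy class of a simply connected semisimple group is rational. It also follows that $G/H$ is rational when $H$ is a maximal connected subgroup of maximal rank, which answers a question of Chin and Zhang.
\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be a connected reductive group over $k=\mathbb{C}$, and let $H$ be a connected closed subgroup. The variety $G/H$ is unirational, and it is an old problem to decide when it is rational. Chin and Zhang \cite{CZ} treat the subgroups of maximal rank when the simple factors of $G$ have type $A$, $C$, $B_3$ or $G_2$. At the end of their \S3 they ask about the other types, and they single out the maximal connected subgroups of maximal rank. Those which are not parabolic are connected centralizers of semisimple elements. Our first result covers all such centralizers.

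\begin{propo1}
For every semisimple element $s$ of $G$, the variety $G/Z_G(s)^\circ$ is rational.
\end{propo1}

One reduces at once to the case where $G$ is quasi-simple and simply connected, and where $H=Z_G(s)^\circ$ is obtained by deleting one vertex of the completed Dynkin diagram. Let $d$ be the coefficient of this vertex in the highest root. If $d=2$, then $G/H$ is a symmetric space and its rationality is classical; $G_2/\SL_3$ is a quadric. There remain eleven varieties, of dimensions between $34$ and $202$:
$$
\begin{array}{c|l}
d=3& F_4/A_2A_2,\quad E_6/A_2A_2A_2,\quad E_7/A_5A_2,\quad E_8/E_6A_2,\quad E_8/A_8\\
d=4& F_4/A_3A_1,\quad E_7/A_3A_3A_1,\quad E_8/A_7A_1,\quad E_8/D_5A_3\\
d=5& E_8/A_4A_4\\
d=6& E_8/A_5A_2A_1.
\end{array}
$$
In none of these cases does $G\to G/H$ have a rational section, since $H$ is not simply connected.

Our starting point is the idea on which Lemaire and Waldspurger \cite{LW} base their study of endoscopic data. By a construction of Langlands \cite{L}, an element $c$ of finite order and a Borel subgroup of its connected centralizer determine a set of roots which is conjugate to the base or to the completed base. Up to conjugacy, the diagram thus obtained does not remember $c$. In terms of loop groups, the pair determines an Iwahori subgroup, and these are all conjugate.

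We use this to exchange one $c$ for another. Let $B$ be a Borel subgroup of $G$. The stack $H\backslash G/B$ is open in a stack of parahoric bundles on $\PP^1$, with local data $s$, $s^{-1}$ and $(1,B)$ at three points. For $d=3$, replace $(1,B)$ by $(c,B_C)$, where $c$ is a suitable involution and $B_C$ is a Borel subgroup of $C=Z_G(c)$. The stack does not change, but it is now described by a tetrahedral subgroup of $G$. If $S$ is the centralizer of this subgroup, we find that
$$
H\backslash G/B\quad\text{is birational to}\quad S\backslash C/B_C .
$$
Here $C$ is a classical group and the essential part of $S$ is $\PGL_3$. This settles $d=3$ and $d=6$. The two other values need separate arguments:
\begin{itemize}
\item {\bf $d=4$}: we place $H$ inside a symmetric subgroup and reduce to questions on quaternion algebras and Pfister forms.
\item {\bf $d=5$}: the minimal nilpotent orbit relates $G/H$ to the invariants of $\PGL_5$. These are stably rational by Bessenrodt and Le Bruyn \cite{BL}. We redo their argument with a bound on the number of variables added.
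\end{itemize}

Popov \cite{P} proved that the adjoint orbits of $G$ in its Lie algebra are rational; there, centralizers of semisimple elements are Levi subgroups. Our second result contains the analogue for the group.

\begin{propo2}
\begin{enumerate}[leftmargin=22pt]
\item[(i)] The conjugacy class of $x\in G$ is rational if the semisimple part of $x$ has connected centralizer. In particular, if the derived group of $G$ is simply connected, all conjugacy classes of $G$ are rational.
\item[(ii)] Let $H$ be a connected closed subgroup of maximal rank. Then $G/H$ is rational if $H$ is maximal among proper connected subgroups, or if all simple factors of $G$ have type $A_n$, $C_n$, $B_3$, $B_4$, $D_4$, $D_5$, $G_2$, $F_4$ or $E_6$.
\end{enumerate}
\end{propo2}

We make no claim about disconnected centralizers of semisimple elements, nor about arbitrary subgroups of maximal rank in the remaining types. Section 1 proves Proposition 1, and Section 2 deduces Proposition 2.

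\section{Connected centralizers of semisimple elements}

\subsection{The result}\label{result}
All fields contain $k$; in particular $-1$ is a square. If a group $\Gamma$ acts on a variety $X$, we write $X/\Gamma$ for any variety with function field $k(X)^\Gamma$, and we use brackets for quotient stacks. We say that $X$ is \emph{rational over} $X'$ when we are given a dominant rational map $X\dashrightarrow X'$ whose extension of function fields is purely transcendental.

\begin{propo}
Let $G$ be a connected reductive group, $s\in G$ a semisimple element and $H=Z_G(s)^\circ$. Then $G/H$ is rational.
\end{propo}

\subsection{Reduction to a vertex of the completed diagram}\label{reduction}
We recall a theorem of Rosenlicht \cite{R}, see also \cite[\S2]{CZ}:
\fact{1}{if a split connected solvable group $R$ acts on a variety $X$, over any field, then $X$ is rational over $X/R$.}
If $P$ is a parabolic subgroup, $G\to G/P$ is Zariski locally trivial and $G/P$ is rational. Applying (1) to the unipotent radical of $P$, we get:
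\fact{2}{if a closed subgroup $H$ of $P$ has image $\bar H$ in the Levi quotient $L$ of $P$, then $G/H$ is birational to the product of $L/\bar H$ and an affine space.}

By (2) and induction on $\dim G$, we may assume that $H=Z_G(s)^\circ$ lies in no proper Levi subgroup. The variety $G/H$ depends only on the two root systems and is a product over the simple factors of $G$. So we assume, until the end of this section, that $G$ is quasi-simple and simply connected and that $H$ is semisimple.

Let $\Delta_{\rm a}$ be the completed base of $G$. Up to conjugacy, $H$ has base $\Delta_{\rm a}\smallsetminus\{\alpha\}$ for some $\alpha$, and it is the fixed group of an inner automorphism whose order $d$ is the coefficient of $\alpha$. This goes back to Borel and de Siebenthal \cite{BdS}, and is the case of trivial Galois action in \cite[Proposition 2]{LW}. If $d=1$ then $H=G$. The case $d=2$ is recalled in \ref{defs}, and $G_2/\SL_3$ is an affine quadric. The other cases are the eleven listed in the introduction.

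\subsection{Definitions and standard facts}\label{defs}
Put $N=\dim G/H$. For varieties $X$, $X'$ of dimension at most $N$, write $X\approx X'$ if $X\times\Aff^{N-\dim X}$ and $X'\times\Aff^{N-\dim X'}$ are birational. This is an equivalence relation. It holds if $X$ is rational over $X'$ and $\dim X\leq N$. We must prove that $G/H\approx{\rm pt}$.

Miyata's lemma \cite{M} says that if a group $\Gamma$ acts on a field $F$, and semilinearly and triangularly on indeterminates $t_1,\dots,t_n$, then $F(t_1,\dots,t_n)^\Gamma$ is purely transcendental over $F^\Gamma$. Hence:
\fact{1}{if $B$ is connected solvable and $\mathcal V$ is a $B$-equivariant vector bundle on a quasi-affine variety $X$, then $\mathcal V/B$ is rational over $X/B$.}
Indeed $\mathcal V$ is generated by a finite-dimensional $B$-module of sections, so it has a $B$-stable full flag at the generic point.

\fact{2}{If $\Gamma$ acts generically freely on $X$, the generic fibre of $(X\times Z)/\Gamma\dashrightarrow X/\Gamma$ is the twist of the $\Gamma$-variety $Z$ by the generic torsor.}
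If $Z$ is a representation, this twist is an affine space. If $Z=\Gamma/\Gamma'$, it is the generic fibre of $X/\Gamma'\dashrightarrow X/\Gamma$. If moreover $\Gamma$ is $\SO_n$ or ${\rm O}_n$ and $\Gamma'$ is its diagonal subgroup, the twist parametrizes the orthogonal decompositions of a quadratic space into lines. It is then open in a flag variety, hence rational.

Let $\theta$ be an involution of $G$ and $K=G^\theta$. Let $A$ be maximal among the tori inverted by $\theta$, and let $\Phi=A\cap K$ be its $2$-torsion subgroup. By the Iwasawa decomposition \cite{V}, $U\times(A\times K)/\Phi$ is open in $G$ for a suitable unipotent subgroup $U$. So:
\fact{3}{if $H\subset K$, then $G/H$ is rational over $(A\times K/H)/\Phi$.}
In particular $G/K$ is rational. If $\dim A=1$, then $\Phi$ lies in a torus of $K$, so every $\Phi$-torsor induces the trivial $K$-torsor. By (2):
\fact{4}{if $H\subset K$ and $G/K$ has rank one, then $G/H$ is birational to the product of $K/H$ and an affine space.}

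Finally, let $\theta_1$ be an inner involution of a simply connected group $G_1$, and let $P$ be a parabolic subgroup opposite to $\theta_1(P)$. Put $L=P\cap\theta_1(P)$ and $Z=G_1/G_1^{\theta_1}$. Then $P/L^{\theta_1}$ is open in $Z$. Its quotient by the radical of $P$ is the quotient $\bar Z$ of the adjoint group $L_{\rm ad}$ by the image of $L^{\theta_1}$. Inner twisting by $L$ leaves this radical split, so \ref{reduction}.(1) gives:
\fact{5}{the twist of $Z$ by a torsor under $L/Z(G_1)$ is rational over the corresponding twist of $\bar Z$.}

\subsection{Change of vertex}\label{change}
Let $g\in G$ satisfy $g^m=1$, let $\zeta$ be a primitive $m$-th root of unity, and put $t=z^m$. Write $g=\lambda(\zeta)$ for a cocharacter $\lambda$. Conjugation by $\lambda(z)^{-1}$ identifies
$$
\{\gamma\in G(k[[z]]) : \gamma(\zeta z)=g\gamma(z)g^{-1}\}
$$
with a parahoric subgroup of $G(k((t)))$, whose reductive quotient is $Z_G(g)$ \cite[\S2]{BS}. We use Langlands' construction in the following form:
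\fact{1}{if $\gamma(0)$ is required to lie in a given Borel subgroup of $Z_G(g)$, we obtain an Iwahori subgroup; its conjugacy class does not depend on $g$.}

Let $\Gamma$ be a finite subgroup of $\PGL_2(k)$, let $\pi:\PP^1\to\PP^1/\Gamma\simeq\PP^1$ be the quotient map, and let $\rho:\Gamma\to G$ be a homomorphism. Let $\mathcal G_\rho$ be the subgroup scheme of $\Gamma$-invariants in $\pi_*(G\times\PP^1)$, where $\Gamma$ acts on $G$ by conjugation through $\rho$. We need two results.
\begin{itemize}
\item $\mathcal G_\rho$ is a parahoric group scheme, with local groups as above. Its torsors correspond to the $\Gamma$-equivariant $G$-bundles on the cover that are isomorphic, locally on the base, to the trivial bundle with the action $\rho$ \cite[\S5]{BS}. This statement is local on the base and does not involve its genus.
\item If $\mathcal G$ is a parahoric group scheme on a smooth projective curve, with simply connected semisimple generic fibre, its stack of torsors $\Bun_{\mathcal G}$ is smooth and connected \cite[Proposition 1 and Theorem 2]{H}. It is thus irreducible.
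\end{itemize}

Suppose that $G$ contains the alternating group $\Al_4$. Let $\sigma$ and $c$ be elements of $\Al_4$ of orders $3$ and $2$. Put
$$
G'=Z_G(\sigma),\qquad C=Z_G(c),\qquad S=Z_G(\Al_4).
$$
The groups $G'$ and $C$ are connected. Let $B$ and $B_C$ be Borel subgroups of $G$ and $C$.

\begin{propo}
The stacks $[G'\backslash G/B]$ and $[S\backslash C/B_C]$ have isomorphic dense open substacks, compatibly with their morphisms to $[{\rm pt}/G']$.
\end{propo}

\begin{proof}
Consider two covers of $\PP^1$. The first has group $\langle\sigma\rangle$ and is branched over $0$ and $\infty$. The second has group $\Al_4$, with ramification indices $3$, $3$, $2$ over $0$, $\infty$, $1$. In both cases one fixed point of $\sigma$ lies over $0$ and the other over $\infty$, so we may arrange that the local monodromies there are $\sigma$ and $\sigma^{-1}$. The monodromy $g$ over $1$ is $1$ for the first cover and $c$ for the second. In each case take for $\rho$ the inclusion. Let $\mathcal I_\rho$ be obtained from $\mathcal G_\rho$ by imposing, at the point $1$, the Borel subgroup $B$, resp. $B_C$, of $Z_G(g)$.

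Since ${\rm H}^1(\PP^1,\mathcal O)=0$, triviality of a $G$-bundle on the cover is an open condition. Equivariant structures on the trivial bundle are homomorphisms $\Gamma\to G$, and these are rigid. So $[{\rm pt}/Z_G(\Gamma)]$ is open in $\Bun_{\mathcal G_\rho}$. The morphism $\Bun_{\mathcal I_\rho}\to\Bun_{\mathcal G_\rho}$ is a fibration in flag varieties of $Z_G(g)$. The inverse image of our open substack is therefore $[G'\backslash G/B]$ in the first case and $[S\backslash C/B_C]$ in the second. In both, the morphism to $[{\rm pt}/G']$ is given by the reductive quotient at $0$.

Since ${\rm H}^1(k(t),G)=1$, we can identify the generic fibres of both schemes $\mathcal I_\rho$ with $G_{k(t)}$. The two schemes then agree outside a finite set of points. At each such point $x$, their parahoric subgroups are conjugate by an element $g_x$ of the loop group. For $x=1$ this is (1). For $x\neq1$ the local equivariant data are the same, and $g_x$ compares two trivializations of one cocycle; in particular $g_0$ induces the identity of $G'$. Gluing by the $g_x$ gives a bitorsor, hence an isomorphism between the two stacks $\Bun_{\mathcal I_\rho}$ over $[{\rm pt}/G']$. These stacks are irreducible, so the two open substacks meet in a dense one.
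\end{proof}

Let $H$ be a reductive subgroup of $G'$. Pull the proposition back along $[{\rm pt}/H]\to[{\rm pt}/G']$. Then $[B\backslash G/H]$ and $[(C/B_C\times G'/H)/S]$ have a common dense open substack. A representation of $S$ thus defines a $B$-equivariant vector bundle on an open subset of the affine variety $G/H$. By \ref{reduction}.(1) and \ref{defs}.(1):
\fact{2}{for every representation $V$ of $S$, both $G/H$ and $(C/B_C\times G'/H\times V)/S$ are rational over $B\backslash G/H$.}

\subsection{The case $d=3$}\label{three}
Let $G$ be one of the groups in the standard chain $F_4\subset E_6\subset E_7\subset E_8$, and put $n=1,2,4,8$ accordingly. Let $D\simeq\Spin_8$ be generated by the long root subgroups of $F_4$. Let $Z_D\simeq(\ZZ/2)^2$ be its centre and $M=Z_G(D)$. We use the usual triality decomposition of $\mathfrak g$. The group $M$ is respectively $Z_D$, $\mathbb G_m^2$, $\SL_2^3$, $\Spin_8$. The fixed space of $Z_D$ in $\mathfrak g$ is the Lie algebra of $DM$, and each nontrivial character of $Z_D$ has multiplicity $8n$.

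The group $F_4$ contains an element of order $3$ which normalizes $D$ and induces a triality with fixed group $G_2$. After multiplying it by a suitable element of order $3$ of this $G_2$, we obtain an element $\sigma$ of order $3$ with $D^\sigma\simeq\PGL_3$. Then $\sigma$ and $Z_D$ generate a group $\Al_4$. As $\sigma$ acts nontrivially on $Z_D\subset Z(M)$, the group $M^\sigma$ is $1$, $\mu_3$, $\SL_2$ in the first three cases. For $E_8$ it is $G_2=Z_G(F_4)$. In that case the same modification inside $M$ gives a second choice of $\sigma$, with $M^\sigma\simeq\PGL_3$.

With the notation of \ref{change}, we claim that the groups are as follows:
$$
\begin{array}{c|l|l|l}
G&S&C&G'\\ \hline
F_4&\PGL_3&B_4&A_2A_2\\
E_6&\PGL_3\times\mu_3&D_5\mathbb G_m&A_2A_2A_2\\
E_7&\PGL_3\times\SL_2&D_6A_1&A_5A_2\\
E_8&\PGL_3\times G_2&D_8&E_6A_2\\
E_8&\PGL_3^2\ \text{ or }\ \PGL_3\wr\ZZ/2&D_8&A_8
\end{array}
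$$
(The alternative in the last line is immaterial.)

An element of $Z_G(Z_D)$ which normalizes $D$ acts on it by an inner automorphism, so it lies in $DM$. Any other element must exchange $D$ and $M$. Since $\sigma$ has order $3$ and $Z_D^\sigma=1$, we have $(DM)^\sigma=D^\sigma\times M^\sigma$. This gives $S$. The dimension of $C$ is $\dim DM+8n$, which identifies it among centralizers of involutions. As $\sigma$ permutes the three nontrivial eigenspaces of $Z_D$, the dimension of $G'$ is $\dim S+8n$, that is $16$, $24$, $43$, $86$, $80$. One reads on the completed diagram that a non-semisimple centralizer of an element of order $3$ has dimension at least $22$, $28$, $49$, $92$ in $F_4$, $E_6$, $E_7$, $E_8$. This gives $G'$. All five cases with $d=3$ occur.

Let $S_1=S$, except in the fourth line, where we replace $G_2$ by one of its Borel subgroups. We show that
\fact{1}{the twist of $C$ by an $S$-torsor over a field $F$ is split if and only if the torsor comes from $S_1$.}
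An inner form of a split group with factors of types $A_1$, $B$, $D$ is split as soon as it splits over an extension of odd degree. Indeed its Tits algebras are $2$-primary, hence trivial, and Springer's theorem on quadratic forms applies. The same holds for $G_2$, by considering the norm form of the octonion algebra. We may therefore assume that the absolute Galois group of $F$ is a pro-$2$-group.

Then central simple algebras of degree $3$ over $F$ and its quadratic extensions are split. So the torsor comes from $1$, $\mu_3$, $\SL_2$, $G_2$ or $\ZZ/2$. An $\SL_2$-torsor is trivial, and a cyclic subgroup of $C$ lies in a torus. In these cases the twist is split. A $G_2$-torsor twists $C$ into the group of the sum of an octonion norm and four hyperbolic planes. This group is split exactly when the torsor is trivial. This proves (1).

Let $V$ be the sum of one copy of $\Mat_3\oplus\Mat_3$ for each factor $\PGL_3$ of $S$, and of $k$, $(k^2)^2$, $(k^7)^3$ for a factor $\mu_3$, $\SL_2$, $G_2$. The action of $S$ on $V$ is generically free. We have:
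\fact{2}{$V/S_1$ is rational.}
Indeed $(\Mat_3\oplus\Mat_3)/\PGL_3$ is rational by Formanek \cite{F}, and so is the symmetric square of a rational variety. The quotient $(k^2)^2/\SL_2$ is a line, and Miyata's lemma treats the remaining factors.

Let $H\subset G'$ be reductive and put $X=(C/B_C\times G'/H\times V)/S_1$. By (1) and \ref{defs}.(2), $X$ is rational over $(G'/H\times V)/S_1$, the generic fibre being a split flag variety of $C$. It is also rational over $(C/B_C\times G'/H\times V)/S$. Indeed, over the function field of the latter the twist of $C$ has a Borel subgroup, so it is split, and by (1) the generic fibre is a point or the split flag variety of $G_2$. With \ref{change}.(2), this gives:
\fact{3}{if $\dim X\leq\dim G/H$, then $G/H\approx(G'/H\times V)/S_1$.}
For $H=G'$, the dimensions of $X$ are $26$, $31$, $42$, $79$, $76$, while those of $G/H$ are $36$, $54$, $90$, $162$, $168$. So (2) and (3) settle the case $d=3$.

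\subsection{The case $d=6$}\label{six}
Take the fourth line of the table and $H=A_5A_1A_2\subset G'=E_6A_2$. Then $Z=G'/H$ is the symmetric space $E_6/A_5A_1$, of dimension $40$. As $79+40\leq202$, assertion \ref{three}.(3) applies. The generic fibre of $(Z\times V)/S_1\dashrightarrow V/S_1$ is the twist of $Z$ by a $\PGL_3$-torsor, since torsors under a Borel subgroup of $G_2$ are trivial. Let $\beta$ be its Brauer class.

The factor $G_2$ of $S$ lies in $E_6$. A maximal torus of $G_2$ is also one of the subgroup $\SL_3$ generated by its long root subgroups. So its centralizer in $E_6$ is a Levi subgroup $L$ of type $A_2A_2$, and $\PGL_3$ acts on $Z$ through $L/Z(E_6)$.

The involution $\theta_1$ defining $Z$ is quasi-split: it acts on a suitable maximal torus as the longest element of the Weyl group. All Levi subgroups of type $A_2A_2$ are conjugate. We may thus assume that $L$ is as in \ref{defs}.(5) and that $\theta_1$ exchanges its two simple factors. Then $\bar Z\simeq\PGL_3$ is open in $\PP(\Mat_3)$, on which $L$ acts projectively. The twist of $\bar Z$ is therefore open in a Severi--Brauer variety whose class is a multiple of $\beta$.

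If this class is zero, we conclude by \ref{three}.(2). Otherwise it is $\pm\beta$. The product of that Severi--Brauer variety with the twisted flag variety of $\PGL_3$ is then rational over each factor. Hence $G/H\approx V/B_S$, where $B_S$ is a Borel subgroup of $S$. This quotient is rational by \ref{defs}.(1).

\subsection{The case $d=4$, first three subgroups}\label{four}
In $F_4$, the group $H=A_3A_1$ is a symmetric subgroup of $K=\Spin_9$, and $F_4/K$ has rank one. We conclude by \ref{defs}.(4).

Now let $(G,H)$ be $(E_7,A_3A_3A_1)$ or $(E_8,A_7A_1)$. Let $\beta_0$ be a root of the factor $\SL_2$ of $H$, and let $\theta$ be conjugation by $-1\in\SL_2$. Then $K=\SL_2\cdot G_1$ with $G_1=\Spin_{12}$, resp. $E_7$. Moreover $K/H=G_1/G_1^{\theta_1}$, where $\theta_1$ is a Chevalley involution of $G_1$; it is inner.

Choose a Levi subsystem $D_4$ containing $\beta_0$. Let $\pm\beta_1,\pm\beta_2,\pm\beta_3$ be its roots orthogonal to $\beta_0$. They are the roots of a Levi subgroup $L$ of $G_1$. On the corresponding $\Spin_8$, the involution $\theta$ is a Chevalley involution. Since $G/K$ has rank $4$, we may take for $A$ a maximal torus of $\Spin_8$. The image of $\Phi$ in $\SO_4\times\SO_4$ consists of the pairs $(u,u)$ with $u$ diagonal. So $\Phi$ acts on $K/H$ through $L/Z(G_1)$, and its image in $L_{\rm ad}=\SO_3^3$ is the group of diagonal matrices of $\SO_3$, embedded diagonally.

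After conjugating $\theta_1$, we may assume that it inverts a maximal torus $T$ of $L$. Then $L^{\theta_1}$ is generated by its identity component and $T[2]$ \cite{V}. Since $\beta_0+\dots+\beta_3$ is twice a root, $\beta_1+\beta_2+\beta_3$ is divisible by $2$ in the weight lattice of $G_1$; no single $\beta_i$ is. So $(\beta_1,\beta_2,\beta_3)$ maps $T[2]$ onto the group of even sign changes. The variety $\bar Z$ of \ref{defs}.(5) thus consists of the triples $(z_1,z_2,z_3)$ of unit vectors of $k^3$, modulo even sign changes. In the sequence
$$
G/H,\qquad (A\times K/H)/\Phi,\qquad (A\times\bar Z)/\Phi,\qquad \bar Z/\Phi,\qquad\bar Z/\SO_3 ,
$$
each term is rational over the next, by \ref{defs}.(3), \ref{defs}.(5), Miyata's lemma and \ref{defs}.(2).

Let $g_1,g_2,g_3$ be the mutual inner products of the $z_i$ and $e$ their determinant. Then $e^2=1+2g_1g_2g_3-\sum g_i^2$. The field $k(\bar Z/\SO_3)$ is generated by $e$, $a=g_1^2$, $m=g_1^2g_2^2$ and $u=g_3/(g_1g_2)$, and the relation becomes
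$$
e^2=1-a+m\,(2u-u^2-a^{-1}).
$$
This field is therefore $k(e,a,u)$, and $G/H$ is rational.

\subsection{The case $d=4$, the subgroup $D_5A_3$}\label{fourbis}
Here $G=E_8$ and $N=188$. The group $H$ lies in the fixed group $K$, of type $D_8$, of a Chevalley involution $\theta$. Let $W$ be the quadratic space of dimension $16$ on which $K$ acts projectively. Then $X=K/H$ is the variety of oriented nondegenerate subspaces $\Lambda\subset W$ of dimension $6$.

Put $F=k(\delta,\rho,a,b,c)$, with five indeterminates. Let $Q$ be the quaternion algebra with generators $i$, $j$, where $i^2=\delta$ and $j^2=\rho$. On $Q^8$, with basis $e_0,\dots,e_7$, consider the skew-hermitian form
$$
h=\langle i\rangle\otimes\langle1,a,b,ab,c,ac,bc,abc\rangle .
$$
Let $\mathcal S$ parametrize the values of $\delta,\rho,a,b,c$, a nondegenerate submodule of rank $3$ containing $e_0Q$, and a square root of its discriminant. It is a $k$-variety of dimension $45$. We show that
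\fact{1}{$G/H\approx\mathcal S$.}

In this proof, $Y_\Gamma$ denotes $(Y\times V)/\Gamma$ for a generically free representation $V$ of $\Gamma$. By \ref{defs}.(2), one passes from one $V$ to another through their sum. We shall have $\dim Y\leq68$. For subgroups of $\SO_9$ we take $V=(k^9)^8$, and the other representations needed have dimension at most $14$. So all dimensions stay below $188$. We have $G/H\approx X_\Phi$ by \ref{defs}.(3).

The torus $A$ is maximal in $G$, and $\theta$ preserves a subgroup $\SL_9/\mu_3$ containing it. The fixed group $\SO_9$ lies in $K$, and $\Phi$ is its diagonal subgroup. Since $\mathfrak k=\mathfrak{so}_9\oplus\Lambda^3k^9$ has no nonzero $\SO_9$-invariant, $W$ is the spin representation. By \ref{defs}.(2), $X_\Phi\approx X_{\SO_9}$.

Let $X^1$ be the variety of pairs $(\Lambda,\Pi)$, where $\Pi\subset\Lambda$ is a nondegenerate plane. The twists of $\End(\Lambda)$ and $\End(W)$ are Brauer equivalent, of degrees $6$ and $16$, hence of index at most $2$. So the twisted Grassmannian of planes in $\Lambda$ is a quaternionic projective plane, and $X_{\SO_9}\approx X^1_{\SO_9}$.

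The stabilizer in $\Spin_9$ of a general spinor is $\Spin_7$, under which $W=1\oplus7\oplus8$. It follows that the pointwise stabilizer of a general plane is conjugate to $\SL_3\subset\Spin_6$. Put $W_0=W^{\SL_3}$, of dimension $4$, and let $X^2\subset X^1$ be defined by $\Pi\subset W_0$. Then $X^1_{\SO_9}$ is birational to $X^2_{\mathcal N}$, where
$$
\mathcal N=(\GL_3\rtimes\langle r\rangle)\times\SO_3
$$
is the normalizer of $\SL_3$. Here $r$ acts by ``complex conjugation'' on $k^6$ and by $-1$ on its complement $k^3$.

Let $\Phi_0\simeq(\ZZ/2)^2$ be the group of diagonal sign matrices of $\SL_3$. Let $\epsilon=-1\in\GL_3$, and put $\mathcal N'=\Phi_0\times\langle\epsilon,r\rangle\times\SO_3$. A twist of $\mathcal N/\mathcal N'$ parametrizes the orthogonal bases of a hermitian space of rank $3$, each vector being taken up to a scalar of the ground field. It is rational, so $X^2_{\mathcal N}\approx X^2_{\mathcal N'}$.

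Write $W=W'\otimes k^2$, where $\Spin_3$ acts on $k^2$. The symplectic space $W'$ is the sum of four eigenplanes of $\Phi_0$. The lifts of $\epsilon$ and $r$ to $\Spin_9$ commute with $\Phi_0$ and $\Spin_3$. They anticommute with each other, because $\epsilon$ and $r$ are sign matrices with three entries $-1$ in common. So they act on each eigenplane as standard generators of the quaternion group. We may therefore write
$$
W=k^2\otimes k^2\otimes k[\Phi_0],\qquad W_0=k^2\otimes k^2\otimes k[\Phi_0]^{\Phi_0}.
$$
The action of $\mathcal N'$ on $X^2$ extends to $\Gamma=\PGL_2\times\PGL_2\times\Phi_0$, with $\langle\epsilon,r\rangle$ the diagonal subgroup of the first factor $\PGL_2=\SO_3$. By \ref{defs}.(2), $X^2_{\mathcal N'}\approx X^2_\Gamma$.

Let $\mathbf i,\mathbf j\in\SL_2$ anticommute. The group $\Gamma$ is transitive on the nondegenerate planes of $W_0$. So we may fix $\Pi$ to be an eigenplane of $\mathbf i\otimes\mathbf i$, and replace $\Gamma$ by its stabilizer $\Gamma_\Pi=(\SO_2^2\rtimes\langle(\mathbf j,\mathbf j)\rangle)\times\Phi_0$. We may then replace $\Gamma_\Pi$ by
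$$
\Phi'=\langle(\mathbf i,1),(1,\mathbf i),(\mathbf j,\mathbf j)\rangle\times\Phi_0\simeq(\ZZ/2)^5,
$$
since the twists of $\Gamma_\Pi/\Phi'$ are open in $\PP^1\times\PP^1$.

The generic $\Phi'$-torsor is defined over $k(\delta,\rho_1,\rho_2,a,b)$. It twists the algebra with involution $\End(W)$ into
$$
(\delta,\rho_1)\otimes(\delta,\rho_2)\otimes\End\langle1,a,b,ab\rangle ,
$$
with the canonical involution on each quaternion factor. Let $i_1,j_1$ and $i_2,j_2$ be the generators of these factors. Then $\Pi$ is cut out by the idempotent $(1+i_1i_2/\delta)/2$ and the summand $\langle1\rangle$. The elements $i_1$ and $j_1j_2$ generate $(\delta,\rho_1\rho_2)$, with the involution adjoint to $\langle i_1\rangle$. They commute with $i_1i_2$ and $j_2$, which generate $\End\langle1,\rho_2\rangle$. Putting $\rho=\rho_1\rho_2$ and $c=\rho_2$, we obtain the form $h$, with $\Pi=e_0Q$. This proves (1).

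\medskip
Let $F_1$ be an extension of $k(\delta,\rho)$ in which $\delta$ is not a square, and let $\eta$ be a hermitian form of rank $8$ over $F_1(i)$. Call an orthogonal basis $(e_0,\dots,e_7)$ \emph{multiplicative} if $\eta$ has the form $\mu\langle1,a,b,ab,c,ac,bc,abc\rangle$ in it, for some $\mu,a,b,c\in F_1^\times$. We show that
\fact{2}{if $\eta$ has a multiplicative basis, and $e_0,e_1,e_2$ are orthogonal anisotropic vectors, then the multiplicative bases beginning with $e_0,e_1,e_2$ form an $F_1$-rational variety of dimension $26$.}
We use standard properties of Pfister forms \cite[Ch.~X]{Lam}, and the fact that a hermitian form is determined by its trace form. Scale $\eta$ so that the three vectors have values $1,a,b$. The trace form of $\eta$ is then a $4$-fold Pfister form which contains a neighbour of $\langle\!\langle\delta,a,b\rangle\!\rangle$. It is therefore divisible by $\langle\!\langle\delta,a,b\rangle\!\rangle$. By Witt cancellation, the affine quadric on which $e_3$ must lie has a rational point. The orthogonal complement of $e_0,\dots,e_3$ is similar to $\langle1,a,b,ab\rangle$. The vector $e_4$ is any anisotropic vector of this complement. As Pfister forms are round, $e_5$, $e_6$, $e_7$ again range over affine quadrics with rational points. The dimensions are $9$, $8$, $5$, $3$, $1$. This proves (2).

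Over $k(\delta,\rho)$, let $\mathcal W$ parametrize a hermitian space with a multiplicative basis $e$, together with four vectors $v_1,\dots,v_4$ orthogonal to $e_0$. It has dimension $4+56$. We restrict to the open set where the Gram--Schmidt vectors $u_1,\dots,u_4$ of $v_1,\dots,v_4$ are defined and anisotropic. The Gram matrix of $v_1,\dots,v_4$ gives a morphism from $\mathcal W$ to the space $\Herm_4$ of hermitian matrices. Let $\mathcal C$ parametrize in addition a second multiplicative basis $e'$ beginning with $u_1,u_2,u_3$. It is irreducible, of dimension $86$. We have:
\fact{3}{$\mathcal C$ is rational over $\mathcal W$, and also over $\Herm_4$.}
The first assertion is (2). For the second, forget $e$ and call $\mathcal W'$ the resulting variety. To recover $e$, one chooses $e_0$ orthogonal to $v_1,\dots,v_4$, then $e_1$ and $e_2$ in the successive orthogonal complements, and one applies (2). So $\mathcal C$ is rational over $\mathcal W'$. Coordinates on $\mathcal W'$ are:
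\begin{itemize}
\item the unitriangular matrix which relates $(u_l)$ to $(v_l)$;
\item the values $\eta(u_1)$, $\eta(u_2)$, $\eta(u_3)$ and $\eta(e'_4)$;
\item the components of $u_4$ on $e'_3,\dots,e'_7$.
\end{itemize}
The value $\eta(u_4)$ has degree one in $\eta(e'_4)$, so it may replace that coordinate. The unitriangular matrix and the four $\eta(u_l)$ are birational coordinates on $\Herm_4$. This proves (3).

Now identify $Q^8$ with $F(i)^8\otimes_{F(i)}Q$, so that $h=i\eta$ on $F(i)^8$. A general submodule of rank $3$ containing $e_0Q$ is spanned by $e_0$, $w_1=v_1+v_2j$ and $w_2=v_3+v_4j$, with $v_1,\dots,v_4$ orthogonal to $e_0$. The choice of $(w_1,w_2)$ is a torsor under $\GL_2(Q)$, and scaling $h$ by $\mu$ does not change discriminants. Diagonalize the Gram matrix of $(w_1,w_2)$ as $\langle z_1,z_2\rangle$, with $z_1$, $z_2$ pure quaternions. Then the double cover of $\mathcal W$ with equation
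$$
y^2=\delta\,z_1^2z_2^2\leqno{(4)}
$$
is rational over $\mathcal S$.

The Gram matrix of $(w_1,w_2)$ is a linear function of $(\eta_{lm})\in\Herm_4$. For instance
$$
h(w_1,w_1)=i(\eta_{11}+\rho\eta_{22})+2i\eta_{12}j,\qquad h(w_1,w_2)=i\eta_{13}+i\eta_{14}j+\cdots,
$$
which shows that this function is onto the skew-hermitian matrices. By (3), $\mathcal S$ is therefore equivalent under $\approx$ to the hypersurface (4) in the variables $\delta,\rho,z_1,z_2,y$. Write $z_l=x_li+t_lj$, with $t_l$ in the quadratic subfield, of norm $n_l$. Then $z_l^2=\delta x_l^2+\rho n_l$. Putting $y=w\,z_2^2$ turns (4) into
$$
w^2(\delta x_2^2+\rho n_2)=\delta(\delta x_1^2+\rho n_1),
$$
which has degree one in $\rho$. So $\mathcal S\approx{\rm pt}$, and $G/H$ is rational by (1).

\subsection{The case $d=5$, reduction to $\PGL_5$}\label{five}
Here $G=E_8$, $N=200$ and $H=(\SL(V_1)\times\SL(V_2))/\mu_5$, with $\dim V_1=\dim V_2=5$. We have
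$$
\mathfrak g=\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)\oplus(V_1\otimes\Lambda^2V_2)\oplus(\Lambda^2V_1\otimes\Lambda^4V_2)\oplus(\Lambda^3V_1\otimes V_2)\oplus(\Lambda^4V_1\otimes\Lambda^3V_2).
$$
Let $O$ be the minimal nilpotent orbit, of dimension $58$. Its projectivization $\PP O$ is $G/P$, where $P$ has Levi subgroup of type $E_7$. With the usual normalization of the invariant form,
$$
[e,[e,y]]=-2(e,y)\,e\qquad(e\in O,\ y\in\mathfrak g).\leqno{(1)}
$$
Let $x(e)$ be the component of $e$ in $\mathfrak{sl}(V_1)$. We show that
\fact{2}{$x(e)$ is regular semisimple for general $e\in O$.}
All subsystems $A_4$ of $E_8$ are conjugate. So we may assume, in standard coordinates, that $\mathfrak{sl}(V_1)\subset\mathfrak{so}_{16}$ has roots $\varepsilon_l-\varepsilon_m$ with $l,m\leq5$. Let $(e_\beta,h_\beta,f_\beta)$ be an $\mathfrak{sl}_2$-triple for the root $\beta=\frac12(1,1,1,1,-1,1,1,-1)$. The element $h_\beta+e_\beta-f_\beta$ lies in $O$, and its component in $\mathfrak{so}_{16}$ is $h_\beta$. The roots $\varepsilon_1+\varepsilon_6$, $\varepsilon_2+\varepsilon_7$, $\varepsilon_3-\varepsilon_8$ are mutually orthogonal, and each has product $1$ with $\beta$. Conjugate by their three groups $\SL_2$. We obtain elements $e$ for which $x(e)$ is the traceless part of ${\rm diag}(t_1,t_2,t_3,\frac12,-\frac12)$, with $t_1,t_2,t_3$ arbitrary. This proves (2).

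Let $T$ be the diagonal torus of $\SL(V_1)$, with Lie algebra $\mathfrak t$. Let $\Sigma$ be the set of $e\in O$ such that $x(e)$ is a regular element of $\mathfrak t$. By (2), it has dimension $58-20=38$. For $I\subset\{1,\dots,5\}$ nonempty, put $\varepsilon_I=\sum_{l\in I}\varepsilon_l$. An element of $\Sigma$ is a sum of components $e_I$ of weights $\varepsilon_I$; the full set $I$ corresponds to the zero weight space $\mathfrak t\oplus\mathfrak{sl}(V_2)$. Put $\omega_l=e_{\{l\}}\in\Lambda^2V_2$. We show that
\fact{3}{on $\Sigma$, each $e_I$ is a function of $x(e)$ and of the $\omega_l$ with $l\in I$, multilinear in the latter.}
Let $|I|\geq2$. Choose $y\in\mathfrak t$ supported on $I$ with $(x(e),y)\neq0$, and take the component of weight $\varepsilon_I$ in (1). If $\varepsilon_J+\varepsilon_{J'}=\varepsilon_I$, then either $I$ is the disjoint union of $J$ and $J'$, or $J\supset I$. In the second case $\varepsilon_J(y)=0$. Hence
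$$
2(x(e),y)\,e_I=\sum_{\emptyset\neq J\subsetneq I}\varepsilon_J(y)\,[e_{I\smallsetminus J},e_J],
$$
and (3) follows by induction.

For the full set $I$, the component of $e_I$ in $\mathfrak t$ is $x(e)\neq0$. So no $\omega_l$ vanishes. Among the $\varepsilon_I$, the weight $\varepsilon_l$ is the only one that maximizes a suitable cocharacter of $T$. Thus $\omega_l$ is a limit of multiples of conjugates of $e$, and lies in $O$. A bivector of rank $4$ is conjugate to a sum of two orthogonal root vectors, which is not in $O$. So $\omega_l$ is decomposable. With $\Gr=\Gr(2,V_2)$, we obtain a morphism
$$
\Sigma\longrightarrow\mathfrak t\times\Gr^5,\qquad e\mapsto(x(e),[\omega_1],\dots,[\omega_5]).
$$
If $e$ and $e'$ have the same image, then $\omega'_l=t_l\omega_l$ for some scalars $t_l$. Assertion (3) for the full set gives $\prod t_l=1$, and then $e'=t\cdot e$ with $t=(t_l)\in T$. So the nonempty fibres are free $T$-orbits. Since $38-4=\dim(\mathfrak t\times\Gr^5)$, the morphism is dominant. Therefore:
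\fact{4}{$\PP O/H$ is birational to $Y=(\PP\mathfrak t\times\Gr^5)/(\Sy_5\times\PGL(V_2))$.}

Let $(b_l)$ be a basis of $V_2$. Only scalars preserve the five planes
$$
\langle b_1,b_2\rangle,\quad\langle b_3,b_4\rangle,\quad\langle b_1+b_3,b_2+b_4\rangle,\quad\langle b_1,b_5\rangle,\quad\langle b_2+b_3,b_4+b_5\rangle .
$$
By semicontinuity of the algebra of endomorphisms, $\PGL(V_2)$ acts generically freely on $\Gr^5$. So does $\Sy_5$ on $\PP\mathfrak t$. It follows that $H$ acts generically freely on $\PP O$, and hence $P$ acts generically freely on $G/H$. We show that
\fact{5}{$G/H$ is birational to $Y\times P$.}
Put $F=k(Y)$. The generic torsor defines an extension $E/F$ of degree $5$ and a central simple $F$-algebra $\mathcal D$ of degree $5$. The twisted Grassmannian of planes has an $E$-point, so $E$ splits $\mathcal D$. The kernel of $H\to\PGL(V_2)$ is $\SL(V_1)$, so the generic $H$-torsor is trivial over $E$. The generic point of $Y$ thus lifts to $(P\backslash G)(E)$, then to $G(E)$. So the generic $P$-torsor is trivial over $E$ as well.

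This $P$-torsor comes from a torsor under the split simply connected group $E_7$, which is also trivial over $E$. Its Rost invariant is killed by $5$ and by $12$, hence vanishes. For this group the Rost invariant has trivial kernel \cite{Ga}. So the $P$-torsor is trivial, which proves (5).

Consider finally
$$
(\PP\mathfrak t\times\Gr^5\times\PP(V_2)^5\times\End(V_2))/(\Sy_5\times\PGL(V_2)),
$$
of dimension $54$. Since $E$ splits $\mathcal D$, the twist of $\PP(V_2)^5$ is the Weil restriction of a projective space. So this variety is rational over $Y$. In the same way, it is rational over the quotient obtained by omitting $\Gr^5$. That quotient is rational over $\End(V_2)/\mathcal N$, where $\mathcal N$ is now the normalizer of a maximal torus of $\PGL(V_2)$.

Let $\mathsf P$ be the permutation $\Sy_5$-lattice on the ordered pairs $(l,m)$ with $l\neq m$. Let $\mathsf A\subset\mathsf U=\ZZ^5$ be the root lattice, and let $\mathsf Q$, of rank $16$, be the kernel of $\mathsf P\to\mathsf A$, $(l,m)\mapsto\varepsilon_l-\varepsilon_m$. For a lattice $\mathsf M$, write $k(\mathsf M)$ for the fraction field of its group algebra. The torus invariants of $\End(V_2)$ are generated by $\mathsf Q$ and the diagonal entries; this is the description of Procesi and Formanek \cite{F}. With (5), we obtain:
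\fact{6}{$G/H$ is equivalent under $\approx$ to a variety with function field $k(\mathsf Q)^{\Sy_5}$.}

\subsection{The case $d=5$, conclusion after Bessenrodt and Le Bruyn}\label{lattice}
The field $k(\mathsf Q)^{\Sy_5}$ is stably rational by \cite{BL}, see also \cite{Be}. We follow the method of \cite{BL}, keeping track of ranks.

\begin{lem}
There are permutation lattices $\mathsf P_1$ and $\mathsf P_2$, with $\mathsf P_1$ of rank $76$, such that $\mathsf Q\oplus\mathsf Q^*\oplus\mathsf P_1\simeq\mathsf P_2$.
\end{lem}

\begin{proof}
Write $[J]=\ZZ[\Sy_5/J]$. Let $C_n$ and $D_n$ denote cyclic and dihedral subgroups of order $n$. Let $F_{20}$ be the normalizer of $C_5$, and let $\Sy_3'$ be a subgroup of order $6$ of $\Al_5$. We first show that, for every prime $p$,
$$
\mathsf Q\oplus\mathsf Q^*\oplus[D_{10}]\oplus[C_3]\ \simeq\ [C_5]\oplus[C_6]\oplus[\Sy_3]\oplus[\Sy'_3]\quad\text{over }\ZZ_p.\leqno{(1)}
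$$
A direct summand of a permutation lattice over $\ZZ_p$ is determined by the Brauer characters of its Brauer quotients at the $p$-subgroups $J_p$ \cite[\S5.5]{Ben}. For a permutation lattice, the value at a $p$-regular element $g$ normalizing $J_p$ is the number of fixed points of $J=\langle J_p,g\rangle$. The table lists all the groups $J$ that occur. It gives the number $m(J)$ of their fixed points in $[C_5]+[C_6]+[\Sy_3]+[\Sy_3']-[D_{10}]-[C_3]$, and the number $f(J)$ of their fixed points in $\{1,\dots,5\}$.
$$
\begin{array}{c|ccccccccc|cc}
J&1&\langle(12)\rangle&\langle(12)(34)\rangle&C_3&C_5&C_6&\Sy_3&\Sy_3'&J_4&D_{10}&F_{20}\\ \hline
m&32&8&0&2&2&2&2&2&0&-2&0\\
f&5&3&1&2&0&0&2&0&1&0&0
\end{array}
$$
Here $J_4$ stands for $\Al_4$ or any subgroup of order $4$ or $8$. The last two columns occur only for $p=5$.

If $p\neq5$, then $\mathsf U\simeq\mathsf A\oplus\ZZ$ over $\ZZ_p$. Also $\mathsf P\to\mathsf A$ splits, because its composite with $\varepsilon_l\mapsto\sum_m(l,m)$ is multiplication by $5$ on $\mathsf A$. So $\mathsf Q\oplus\mathsf U\simeq\mathsf P\oplus\ZZ$, and the value for $\mathsf Q\oplus\mathsf Q^*$ is $2(f-1)^2$. This equals $m$.

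Let $p=5$. On $C_5$, the lattices $\mathsf P$ and $\mathsf U$ are free, and $\mathsf Q$ is $\ZZ$ up to free summands. So $\mathsf Q$ is a summand of a permutation lattice over $\ZZ_5$. Its Brauer quotient at $C_5$ is $\hat{\rm H}^0(C_5,\mathsf Q)=\hat{\rm H}^{-2}(C_5,\ZZ)=C_5$, on which $F_{20}/C_5$ acts faithfully. The values for $\mathsf Q\oplus\mathsf Q^*$ at $C_5$, $D_{10}$, $F_{20}$ are thus $2$, $-2$, $0$. For $J_p=1$ the values are those of the ordinary character, already checked. This proves (1).

Add $\ZZ\oplus\mathsf U\oplus[\Al_5]\oplus[D_{12}]\oplus[F_{20}]$, of rank $24$, to both sides of (1). Call $\mathsf P_1$ the permutation part on the left and $\mathsf P_2$ the right-hand side. Denote the irreducible characters by their degrees, with a prime for the twist by the sign. The five new summands, $[\Sy_3]$ and $[\Sy_3']$ have characters
$$
1,\quad 1+4,\quad 1+1',\quad 1+4+5,\quad 1+5',\quad 1+2\cdot4+5+6,\quad 1+1'+4+4'+5+5'.
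$$
These generate the character group of $\Sy_5$.

The automorphism group of $\mathsf P_2\otimes\mathbb Q$ is a product of seven general linear groups over $\mathbb Q$. By strong approximation for $\SL_n$, the isomorphism classes in the genus of $\mathsf P_2$ correspond to the cokernel of the seven determinants
$$
{\rm Aut}(\mathsf P_2\otimes\hat\ZZ)\longrightarrow(\hat\ZZ^\times/\{\pm1\})^7 .
$$
Multiplication by $u\in\hat\ZZ^\times$ on a summand of character $\sum n_\chi\chi$ has determinants $(u^{n_\chi})_\chi$. So this map is surjective, and the genus consists of one class. With (1), this proves the lemma.
\end{proof}

By Hilbert's theorem 90, if $0\to\mathsf M\to\mathsf M'\to\mathsf M''\to0$ is exact with $\mathsf M$ faithful and $\mathsf M''$ permutation, then $k(\mathsf M')^{\Sy_5}$ is purely transcendental over $k(\mathsf M)^{\Sy_5}$. Take $\mathsf M'=\mathsf P\oplus\mathsf Q\oplus\mathsf P_1$, of rank $112$. We may take $\mathsf M=\mathsf Q$. By the lemma and the exact sequence $0\to\mathsf A^*\to\mathsf P\to\mathsf Q^*\to0$, we may also take $\mathsf M=\mathsf A^*$. The field $k(\mathsf A^*)^{\Sy_5}$ is freely generated by the fundamental characters of $\SL_5$. Since $112\leq200$, assertion \ref{five}.(6) gives $G/H\approx{\rm pt}$.

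All eleven cases have been treated, and the proposition of \ref{result} is proved.

\section{Conjugacy classes and subgroups of maximal rank}

\subsection{Arbitrary conjugacy classes}
We return to an arbitrary connected reductive group $G$.

\begin{propo}
Let $x=su$ be the Jordan decomposition of $x\in G$. If $Z_G(s)$ is connected, then $G/Z_G(x)$ is rational.
\end{propo}

\begin{proof}
Put $M=Z_G(s)$ and $e=\log u\in\mathfrak m$. Let $\lambda$ be a Jacobson--Morozov cocharacter of $M$ for $e$. Let $P$ be the parabolic subgroup of $G$ defined by $\lambda$, with Levi subgroup $L=Z_G(\lambda)$. The group $Z_G(x)=Z_M(e)$ lies in $P\cap M$, and the orbit of $e$ under $P\cap M$ is open in the sum $\mathfrak m_{\geq2}$ of the weight spaces of weight at least $2$ \cite[5.9]{J}. So $G/Z_G(x)$ is open in the vector bundle $G\times^{P\cap M}\mathfrak m_{\geq2}$ over $G/(P\cap M)$.

By \ref{reduction}.(2), the base is birational to the product of $L/Z_L(s)$ and an affine space. The group $Z_L(s)=Z_M(\lambda)$ is connected, so the proposition of \ref{result} applies.
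\end{proof}

By Steinberg's theorem, $Z_G(s)$ is always connected when the derived group of $G$ is simply connected. This proves part (i) of Proposition 2.

\subsection{Subgroups of maximal rank}
Let $H$ be a connected closed subgroup of maximal rank. Suppose first that it is maximal among proper connected subgroups. Then it is parabolic, or it is the connected centralizer of a semisimple element \cite{BdS}. In both cases $G/H$ is rational.

Suppose now that the simple factors of $G$ have the types listed in Proposition 2. This list is stable under passage to Levi subgroups. By \ref{reduction}.(2) and induction, as in \cite[\S3]{CZ}, we may assume that $G$ is quasi-simple and simply connected and that $H$ is a proper semisimple subgroup. Types $A_n$, $C_n$, $B_3$, $G_2$ are treated in \cite{CZ}. For the others, the Borel--de Siebenthal algorithm leaves the following possibilities.
\begin{itemize}
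\item In types $D_4$, $D_5$, $E_6$, the group $H$ is symmetric or is $A_2A_2A_2\subset E_6$. The proposition of \ref{result} applies.
\item In type $B_4$, it is symmetric or lies in $D_4$. As $B_4/D_4$ has rank one, \ref{defs}.(4) reduces us to type $D_4$.
\item In type $F_4$, it is $C_3A_1$ or $A_2A_2$, to which the proposition of \ref{result} applies, or it lies in $B_4$. As $F_4/B_4$ has rank one, \ref{defs}.(4) reduces us to type $B_4$.
\end{itemize}
This proves part (ii) of Proposition 2.

\begin{thebibliography}{Lam}

\bibitem[BS]{BS} V.~Balaji and C.~S.~Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015), 1--49.

\bibitem[Be]{Be} E.~Beneish, \emph{Induction theorems on the stable rationality of the center of the ring of generic matrices}, Trans. Amer. Math. Soc. 350 (1998), 3571--3585.

\bibitem[Ben]{Ben} D.~J.~Benson, \emph{Representations and cohomology I}, Cambridge University Press, 1991.

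\bibitem[BL]{BL} C.~Bessenrodt and L.~Le Bruyn, \emph{Stable rationality of certain $PGL_n$-quotients}, Invent. Math. 104 (1991), 179--199.

\bibitem[BdS]{BdS} A.~Borel and J.~de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949), 200--221.

\bibitem[CZ]{CZ} C.~Chin and D.-Q.~Zhang, \emph{Rationality of homogeneous varieties}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1504.05402.

\bibitem[F]{F} E.~Formanek, \emph{The center of the ring of $3\times3$ generic matrices}, Linear and Multilinear Algebra 7 (1979), 203--212.

\bibitem[Ga]{Ga} R.~S.~Garibaldi, \emph{The Rost invariant has trivial kernel for quasi-split groups of low rank}, Comment. Math. Helv. 76 (2001), 684--711.

\bibitem[H]{H} J.~Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. 347 (2010), 499--528.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004.

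\bibitem[Lam]{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem[L]{L} R.~P.~Langlands, \emph{Stable conjugacy: definitions and lemmas}, Canad. J. Math. 31 (1979), 700--725.

\bibitem[LW]{LW} B.~Lemaire and J.-L.~Waldspurger, \emph{Donn\'ees endoscopiques d'un groupe r\'eductif connexe: applications d'une construction de Langlands}, arXiv:1911.03309.

\bibitem[M]{M} T.~Miyata, \emph{Invariants of certain groups I}, Nagoya Math. J. 41 (1971), 69--73.

\bibitem[P]{P} V.~L.~Popov, \emph{Rationality of adjoint orbits}, Pure Appl. Math. Q. 20 (2024).

\bibitem[R]{R} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem[V]{V} T.~Vust, \emph{Op\'eration de groupes r\'eductifs dans un type de c\^ones presque homog\`enes}, Bull. Soc. Math. France 102 (1974), 317--333.

\end{thebibliography}

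\end{document}
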